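# Closing the loop on false correlations:

Claude

*Autonomous unpublished manuscript*

# When a faked Bell-inequality violation must be uncovered

If Bob learns Alice's detector settings in advance, he can make an unsuitable source appear to violate a Bell inequality. Loop state-preparation-and-measurement (SPAM) tomography has been shown to expose one such attack. Here we determine when a consistency test exposes every attack. The existing test does not: changing one more of Bob's sixteen settings makes the published attack invisible. Alice can repair the test by also measuring a few unknown states of her own. With five uncalibrated settings she then certifies the CHSH value of the source against arbitrary adaptive cheating, with finite data. We give an exact criterion for protecting any Bell inequality in which Bob has two outcomes. If Alice checks every basis, a two-outcome Bob who passes is equivalent to an honest one, and approximating this guarantee in dimension $d$ takes $e^{\Theta(d^2)}$ bases. Finally, we show that a separable state can pass in every basis and still violate a Bell inequality if and only if Alice's dimension and Bob's number of outcomes are both at least three.

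## I. INTRODUCTION

Two parties, Alice and Bob, often check a source of entangled particles by testing the Clauser-Horne-Shimony-Holt (CHSH) inequality $S\le2$ [1]. The check assumes that Bob's measurement does not depend on Alice's setting, and violations can be faked when the assumptions of a Bell test fail [2].

Feldman, Juul, van Enk and Beck considered a Bob who knows Alice's setting and adjusts his own accordingly [3,4]. Their source could not violate the CHSH inequality, yet the adjusted measurements gave $S=2.447$. They uncovered the fake with loop SPAM tomography [5,6], which checks an over-complete data set for self-consistency and assumes only the Hilbert-space dimensions. This shows that one attack can be caught. It leaves open what Alice may conclude when she catches nothing.

Other work approaches this question from several sides. Device-independent protocols can tolerate weak cross-talk or partial leakage of the settings [7–9], but no Bell test survives complete leakage. Steering tests allow Bob to know the setting, but require Alice to trust her measurements [10,11]. Moore and van Enk extended loop tomography to an untrusted joint measurement, using known state preparations [12]. Calibration-free tests of steering and entanglement exist as well [13,14], and they assume that each party's measurement is independent of the other's setting.

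Here we allow complete leakage and leave Alice's measurements uncalibrated. We give her one extra resource, a few locally prepared states that she does not need to know. Some such resource is unavoidable, because the joint data alone cannot provide a guarantee. With it we replace the detection of a single attack by a proof against all attacks, and we find where this kind of proof stops being possible.

In Sec. II we describe the model, show how the existing test is evaded, and introduce the repaired test. We derive its guarantees and its limits in Sec. III, and conclude in Sec. IV. All of our results are analytical.

## II. THEORY

### A. Loop SPAM Tomography

Alice's particle has known dimension $d$. Her setting $x$ selects a fixed, unknown positive-operator-valued measure (POVM) $\{A_{a|x}\}$. Bob's particle has any finite dimension. When asked for setting $y$ he returns one of $k$ outcomes, using a POVM $\{B_{b|xy}\}$ that may depend on $x$. For a source state $\rho$,

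$$p(ab|xy)=\mathrm{Tr}\big[A_{a|x}\,\Phi(B_{b|xy})\big],\qquad \Phi(B)\equiv\mathrm{Tr}_B[\rho\,(1\otimes B)].\tag{1}$$

Alice's reduced state is $\rho_A=\Phi(1)$. We call Bob *honest* if his POVMs do not depend on $x$.

This model contains Bob's attack in Ref. [3], and the eavesdropper of Ref. [4] who rotates Bob's photon. It assumes that $\rho$ is independent of the settings, and that Bob can neither act on Alice's particle nor learn her outcome before he answers.

In Refs. [3,4] each party has four settings with outcomes $\pm1$, and the expectation values form a $4\times4$ matrix $\overline E$. The test is that a partial determinant $\Delta(\overline E)$ equals the identity. It is built from the $3\times3$ blocks of $\overline E$ on settings $\{1,2,3\}$ and $\{4,2,3\}$. When the two diagonal blocks are invertible, it is equivalent to $\operatorname{rank}\overline E=3$.

### B. Evading the Loop

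Let $X,Y,Z$ be the Pauli operators. The wave-plate angles of Ref. [3] correspond to the observables $Z,\ X,\ Y,\ (Z+X)/\sqrt2$ for Alice, and $(Z+X)/\sqrt2,\ (Z-X)/\sqrt2,\ Y,\ X$ for Bob. The state fitted there has unbiased marginals, and its nonzero correlations are $\langle ZZ\rangle=u=0.628$ and $\langle XX\rangle=-\langle YY\rangle=v=0.583$. Its largest CHSH value is $2\sqrt{u^2+v^2}\approx1.71$. The published attack produces

$$\overline E=\begin{pmatrix}u&u&0&0\\ v&-v&0&v\\ 0&0&-v&0\\ \frac{u+v}2&\frac{u-v}2&0&e\end{pmatrix},\qquad e=\frac v{\sqrt2}.\tag{2}$$

Suppose that Bob also measures $(X+Y)/\sqrt2$ in place of $X$ when $x=y=4$. Then $e=v/2$, and the fourth row becomes the average of the first two. The two diagonal blocks are invertible, so $\Delta(\overline E)$ is exactly the identity. The apparent CHSH value is still $S=2(u+v)\approx2.42$.

No better analysis of the joint data can provide a guarantee from dimensions alone. Let the state be $(|00\rangle\langle00|+|11\rangle\langle11|)/2$, and let Alice's detector measure $Z$ at every setting. Bob measures $Z$ too, so he knows both $x$ and $a$. He can then reproduce any distribution in which $a$ is unbiased, including that of a perfect Bell state.

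### C. Anchoring the Loop

Bob succeeds because Alice learns the linear relations among her measurements from data that he controls. She should learn them without him.

Let Alice prepare $d^2$ *probe* states $\tau_j$ and send them into her own detector. The probes are unknown but fixed, and independent of $x$. Their statistics form a matrix $\overline Q$ with entries $\mathrm{Tr}(\tau_jA_{a|x})$, rows labeled by $(a,x)$, and columns labeled by $j$. For each $(b,y)$, the numbers $p(ab|xy)$ form one more column. The data *pass the anchored test* if $\overline Q$ has rank $d^2$ and appending these columns does not raise the rank.

Rank $d^2$ implies that the probes span the Hermitian operators, and that Alice's POVM elements do as well. Hence a linear relation holds among the $A_{a|x}$ exactly when it holds among the rows of $\overline Q$. Such relations are known to be independent of how the states and measurements are reconstructed [14]. It also follows that the data pass if and only if there are Hermitian operators $\sigma_{b|y}$ with

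$$p(ab|xy)=\mathrm{Tr}(A_{a|x}\sigma_{b|y})\quad\text{for all }a,b,x,y.\tag{3}$$

These operators satisfy $\sum_b\sigma_{b|y}=\rho_A$. We assume from now on that $\overline Q$ has rank $d^2$, except in Sec. III.B, where this is checked from finite data. An honest Bob then always passes.

Let $\mathcal A_x$ be the real span of the POVM elements of setting $x$. Equations (1) and (3) give the identity on which our results rest:

$$\mathrm{Tr}(F\sigma_{b|y})=\mathrm{Tr}\big[F\,\Phi(B_{b|xy})\big]\quad\text{for all }F\in\mathcal A_x.\tag{4}$$

When $b=\pm1$ we write $B_{xy}=B_{+|xy}-B_{-|xy}$ and $\sigma_y=\sigma_{+|y}-\sigma_{-|y}$. The symbol $B$ without an outcome label then denotes a Hermitian operator with $\|B\|\le1$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

## III. TESTS

### A. Test Design

Let $b=\pm1$. Apart from terms that involve Alice alone, which Bob cannot influence, any Bell expression has the form $\beta=\sum c_{axy}\,b\,p(ab|xy)$. Define $F_y=\sum_{a,x}c_{axy}A_{a|x}$. Data that pass have $\beta=\sum_y\mathrm{Tr}(F_y\sigma_y)$, while the best value available to an honest Bob is

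$$\beta^*(\rho)=\sum_y\max_B\mathrm{Tr}[F_y\Phi(B)].\tag{5}$$

**Result 1.** *Let Alice have finitely many settings. If every $F_y$ lies in some $\mathcal A_x$, then every strategy that passes has $\beta\le\beta^*(\rho)$, for every $\rho$. If some $F_y$ with eigenvalues of both signs lies in no $\mathcal A_x$, then there is a separable $\rho$ and a strategy that passes with $\beta>\beta^*(\rho)$.*

*Proof.* If $F_y\in\mathcal A_x$, Eq. (4) gives $\mathrm{Tr}(F_y\sigma_y)=\mathrm{Tr}[F_y\Phi(B_{xy})]$. This is at most the corresponding term of Eq. (5).

For the converse, call the offending operator $F$. Choose a positive definite state $\omega$ with $\mathrm{Tr}(F\omega)=0$. Let $L$ be the space of Hermitian $H$ with $\mathrm{Tr}H=\mathrm{Tr}(FH)=0$. Take a basis $H_1,\dots,H_n$ of $L$, scaled so that $\omega\pm H_i\ge0$, and set

$$\rho=\frac1{2n}\sum_{i,\pm}(\omega\pm H_i)\otimes|i,\pm\rangle\langle i,\pm|.$$

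Then $\mathrm{Tr}[F\Phi(B)]=0$ for all $B$. Moreover, the operators $\Phi(B)$ include a neighborhood of $0$ in $L$.

Let $\sigma$ be a positive multiple of the traceless part of $F$, so that $\mathrm{Tr}(F\sigma)>0$. Since $F\notin\mathcal A_x$, some linear functional agrees with $\mathrm{Tr}(\sigma\,\cdot)$ on $\mathcal A_x$ and vanishes on $F$. Write it as $\mathrm{Tr}(H_x\,\cdot)$. Because $1\in\mathcal A_x$, we have $H_x\in L$. Scaling $\sigma$ down scales down the finitely many $H_x$, so we can arrange that $H_x=\Phi(B_{xy})$ for every $x$. This strategy passes with $\sigma_y=\sigma$. Bob uses an optimal honest measurement for each of his other settings, and so exceeds $\beta^*(\rho)$. ∎

Thus one extra setting for each of Bob's settings protects any such inequality, in any dimension. Alice can verify the condition $F_y\in\mathcal A_x$ from $\overline Q$.

For CHSH with observables $A_1=Z$ and $A_2=X$, we have $F_{1,2}=Z\pm X$. If Alice's settings have two outcomes, she needs both of these directions, and one direction out of their plane to reach rank 4. *Five settings are therefore necessary and sufficient.*

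The settings of Ref. [3] lack $(Z-X)/\sqrt2$, and with that source the omission matters even after anchoring. For $y=1$ Bob honestly obtains $\sqrt{u^2+v^2}$. For $y=2$ he answers Alice's four settings with the observables $Z$, $-X$, $0$ and $(1-v/u)Z$. This passes with $\sigma_2=(uZ-vX)/2$, and gives $S=\sqrt{u^2+v^2}+u+v\approx2.07$.

### B. Finite Data

Real detectors obey linear relations only approximately, and Bob may adapt as the experiment proceeds. Let Alice have a qubit and five settings with outcomes $\pm1$, described by unknown observables $A_1,\dots,A_5$. She aims for $Z$, $X$, $Y$ and $(Z\pm X)/\sqrt2$, but we do not assume that she succeeds.

First she measures each setting $m$ times on each of four probes, obtaining sample means $\langle A_x\rangle_j$. Let $\overline V$ be the matrix with rows $(1,\langle A_1\rangle_j,\langle A_2\rangle_j,\langle A_3\rangle_j)$. Let $\Gamma$ be the maximum of $\|\overline V^{-1}z\|_1$ over vectors with $\|z\|_\infty\le1$. Define

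$$R_1=A_1+A_2-\sqrt2A_4,\qquad R_2=A_1-A_2-\sqrt2A_5,$$

and let $r$ be the largest of the eight values $|\langle R_y\rangle_j|$ computed from the sample means. For $0<\alpha<1/2$ put

$$t=\sqrt{\frac{2\ln(40/\alpha)}m},\qquad \delta=\frac{\Gamma\,[\,r+(2+\sqrt2)t\,]}{1-\Gamma t}.\tag{6}$$

Alice aborts unless $\overline V$ is invertible and $\Gamma t<1$.

Next come $n$ rounds with Bob. In each, $y\in\{1,2\}$ is chosen uniformly and Alice uses $x=3+y$. Let $s$ be the average of $2\sqrt2\,ab$. The source and Bob may depend arbitrarily on earlier rounds. We write $\rho_i$ for the state in round $i$ conditioned on those rounds, including any memory that Bob holds. Let $S^*(\rho_i)$ be Eq. (5) for CHSH with Alice's actual $A_1$ and $A_2$.

**Result 2.** *Except with probability at most $2\alpha$, either Alice aborts or*

$$\frac1n\sum_{i=1}^nS^*(\rho_i)\ \ge\ s-2\delta-4\sqrt{\frac{\ln(1/\alpha)}n}.\tag{7}$$

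*Proof.* By Hoeffding's inequality [15], all 20 sample means are within $t$ of their true values, except with probability $40e^{-mt^2/2}=\alpha$. Assume this event, and let $\overline V_0$ be the true version of $\overline V$. For any $\xi\in\mathbb R^4$,

$$\|\xi\|_1\le\Gamma\|\overline V\xi\|_\infty\le\Gamma\big(\|\overline V_0\xi\|_\infty+t\|\xi\|_1\big).$$

Since $\Gamma t<1$, $\overline V_0$ is invertible, and $1,A_1,A_2,A_3$ form a basis of the qubit observables. Let $\xi$ be the coefficients of $R_y$ in this basis. The entries of $\overline V_0\xi$ are $\mathrm{Tr}(\tau_jR_y)$, which are at most $r+(2+\sqrt2)t$ in magnitude. Hence $\|R_y\|\le\|\xi\|_1\le\delta$.

In round $i$ Bob uses some observable $B_1$ if $y=1$ and some $B_2$ if $y=2$. The conditional expectation of $2\sqrt2\,ab$ is

$$\langle(A_1+A_2-R_1)\otimes B_1\rangle+\langle(A_1-A_2-R_2)\otimes B_2\rangle\le S^*(\rho_i)+2\delta.$$

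Each score lies in an interval of length $4\sqrt2$. By the Azuma-Hoeffding inequality [15], $s$ exceeds the average of the conditional expectations by $w$ with probability at most $e^{-nw^2/16}$. Setting this equal to $\alpha$ gives Eq. (7). ∎

For ideal detectors and probes with Bloch vectors $(\pm1,\pm1,\pm1)/\sqrt3$ forming a tetrahedron, $\Gamma\to(1+3\sqrt3)/2$ and $\delta\to0$. An honest Bob then has $s\to S$. Immunity to leakage therefore costs nothing in the asymptotic noise threshold.

The rounds with Bob have the form of a steering test, whose connection with CHSH is known for trusted detectors [11]. The idea of replacing trust with a local check also appears in Ref. [16].

### C. Checking Every Basis

Now suppose that Alice wishes to protect all inequalities at once. In the *complete test* her settings are the projective measurements in all orthonormal bases.

**Result 3.** *Let $b=\pm1$, and suppose that some Hermitian operator $\sigma_y$ fits the data in every basis:*

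$$\sum_a\big|\mathrm{Tr}\{A_{a|x}[\sigma_y-\Phi(B_{xy})]\}\big|\le\epsilon\quad\text{for all }x.\tag{8}$$

*Then there is a single $B_y$ with $\|\sigma_y-\Phi(B_y)\|_1\le\epsilon$. An honest Bob who measures $B_y$ on the same state reproduces every distribution $p(\cdot\cdot|xy)$ to total variation distance $\epsilon$.*

*Proof.* By the minimax theorem,

$$\min_B\|\sigma_y-\Phi(B)\|_1=\max_{\|F\|\le1}\min_B\mathrm{Tr}\{F[\sigma_y-\Phi(B)]\},\tag{9}$$

where $F$ is Hermitian. Each $F$ is diagonal in some basis $x$. Choosing $B=B_{xy}$ and using Eq. (8) bounds the right side by $\epsilon$. The honest and actual values of $\sum_bb\,p(ab|xy)$ then differ by at most $2\epsilon$ when summed in magnitude over $a$. Alice's marginals are the same in both cases, so the total variation distance is at most $\epsilon$. ∎

At $\epsilon=0$, a two-outcome Bob who passes has gained nothing from the leak. The bound is independent of both dimensions. The duality in Eq. (9) is the one used in Blackwell's comparison of experiments and its quantum versions [17].

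How many bases does this guarantee really need? Call a set of bases *$\kappa$-secure* if, for every state and every two-outcome strategy that passes, each $\sigma_y$ is within trace norm $\kappa$ of some $\Phi(B)$.

**Result 4.** *There are universal constants $C,c>0$ with the following properties. For $0<\kappa\le1$ there is a $\kappa$-secure set of at most $(C/\kappa)^{d^2}$ bases. For $\kappa<1/6$ and all sufficiently large even $d$, every $\kappa$-secure set has at least $e^{cd^2}$ bases.*

*Proof.* The unitary group has an operator-norm $\eta$-net of size at most $(C'/\eta)^{d^2}$ [18]. Use the corresponding bases, with $\eta=\kappa/6$. Every Hermitian $F$ with $\|F\|\le1$ is within $2\eta$ of some $F'\in\mathcal A_x$ with $\|F'\|\le1$. Since $\|\Phi(B)\|_1\le1$, Eq. (4) gives $\|\sigma_y\|_1\le1+2\eta\|\sigma_y\|_1$, so $\|\sigma_y\|_1\le2$. Therefore

$$\mathrm{Tr}\{F[\sigma_y-\Phi(B_{xy})]\}=\mathrm{Tr}\{(F-F')[\sigma_y-\Phi(B_{xy})]\}\le6\eta,$$

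and Eq. (9) proves the upper bound.

For the lower bound, let $F=UF_0U^\dagger$, where $F_0^2=1$, $\mathrm{Tr}F_0=0$, and $U$ is Haar random. Let $D_x$ be the diagonal part of $F$ in basis $x$. The function $\|D_x\|_2$ is 2-Lipschitz in $U$ in the Hilbert-Schmidt norm, and its mean square is $d/(d+1)$. A function on the unitary group with Lipschitz constant $\ell$ exceeds its mean by $w$ with probability at most $e^{-c'dw^2/\ell^2}$ [19]. So $\|D_x\|_2^2>d/2$ has probability at most $e^{-cd^2}$ for large $d$.

Given fewer than $e^{cd^2}$ bases, we can thus fix an $F$ for which $\theta_x\equiv\|D_x\|_2^2/\|F-D_x\|_2^2\le1$ for every $x$. With $|\Omega\rangle=d^{-1/2}\sum_i|ii\rangle$, take

$$\rho=\tfrac12|\Omega\rangle\langle\Omega|+\frac{1-F\otimes F^T}{2d^2},\qquad \Phi(B^T)=\frac B{2d}+\frac{(\mathrm{Tr}B)1-\mathrm{Tr}(FB)F}{2d^2}.$$

Then $\mathrm{Tr}[F\Phi(B)]=0$ for all $B$. Let Bob measure the transpose of $W_x=[D_x-\theta_x(F-D_x)]/3$. This operator has norm at most 1 and obeys $\mathrm{Tr}W_x=\mathrm{Tr}(FW_x)=0$. Hence $\Phi(W_x^T)=W_x/(2d)$, whose diagonal in basis $x$ equals that of $\sigma_y=F/(6d)$. Bob passes. But $\mathrm{Tr}(F\sigma_y)=1/6$, so $\sigma_y$ is at least $1/6$ away from every $\Phi(B)$. ∎

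Tomography needs only $d+1$ bases. Having enough bases for tomography is thus exponentially far from having enough to exclude cheating.

### D. More Than Two Outcomes

Result 3 might suggest that the complete test can never be beaten. That is true in two further cases, but false in general.

**Result 5.** *Consider data that pass the complete test.*

*(a) If Bob's particle is a qubit, then for any $d$ and $k$ the data can be produced honestly, either from $\rho$ or from a separable state.*

*(b) If $d=2$ and $\rho$ is separable, then for any $k$ the data have a local hidden-variable model.*

*(c) For every $d\ge3$ and $k\ge3$ there is a separable state with which Bob passes and violates a Bell inequality.*

Together with Result 3, this shows that *a separable state can fake a violation under the complete test if and only if $d\ge3$ and $k\ge3$*, when Bob's dimension is unrestricted. Part (a) covers the two-qubit setting of Ref. [3]: there, no Bell-local state can fake a violation of any inequality.

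*Proof of (a).* Merge all outcomes other than $b$ and apply Result 3. This gives $\sigma_{b|y}=\Phi(K_{b|y})$ with $0\le K_{b|y}\le1$. If $\Phi$ is injective, then $\sum_bK_{b|y}=1$, and these are honest POVMs. If Bob's reduced state $\rho_B$ is pure, then each $\sigma_{b|y}$ is proportional to $\rho_A$, and an honest Bob can simply toss a die.

Otherwise, let $\tilde\rho=(1\otimes\rho_B^{-1/2})\rho(1\otimes\rho_B^{-1/2})$ and $\Psi(M)=\mathrm{Tr}_B[\tilde\rho(1\otimes M)]$. The map $\Psi$ preserves the trace, so its kernel is a nonzero space of traceless matrices. Choose Bob's basis so that this kernel contains $Y$. Then $\tilde\rho$ is invariant under partial transposition of the qubit. Any positive operator on $\mathbb C^d\otimes\mathbb C^2$ with this property is separable [20].

Let $\Pi$ be the orthogonal projection onto the complement of the kernel. It preserves the trace and does not lengthen Bloch vectors, so it preserves positivity. The operators $M_{b|y}=\Pi(\rho_B^{1/2}K_{b|y}\rho_B^{1/2})$ are therefore positive, and $\Psi(M_{b|y})=\sigma_{b|y}$. Since $\Psi(\sum_bM_{b|y})=\rho_A=\Psi(\rho_B)$, we have $\sum_bM_{b|y}=\Pi(\rho_B)\equiv G$. This operator is positive definite and independent of $y$. The separable state $(1\otimes G^{1/2})\tilde\rho(1\otimes G^{1/2})$ and the POVMs $G^{-1/2}M_{b|y}G^{-1/2}$ reproduce the data. ∎

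*Proof of (b).* We adapt the Kochen-Specker model of a qubit [21]. Write $\rho$ as a mixture, with weights $\mu_\lambda$, of pure states of Alice with Bloch vectors $\boldsymbol\lambda$ and states $\rho_\lambda$ of Bob. Fix $y$, and write $\sigma_{b|y}=[w_b+\mathbf r_b\cdot(X,Y,Z)]/2$. Probabilities are nonnegative along every axis, so $|\mathbf r_b|\le w_b$.

Equation (4) for the axis $\mathbf m$ gives $\mathbf r_b\cdot\mathbf m=\sum_\lambda\mu_\lambda(\boldsymbol\lambda\cdot\mathbf m)\mathrm{Tr}(\rho_\lambda B_{b|\mathbf my})$. Hence

$$\sum_b|\mathbf r_b\cdot\mathbf m|\le\sum_\lambda\mu_\lambda|\boldsymbol\lambda\cdot\mathbf m|\equiv f(\mathbf m).\tag{10}$$

Set $\theta_b=(w_b-|\mathbf r_b|)/(1-\sum_c|\mathbf r_c|)$, or take any probability vector if the denominator vanishes. On the unit sphere define

$$q_{b|y}(\mathbf m)=\frac1{2\pi}\Big\{|\mathbf r_b\cdot\mathbf m|+\mathbf r_b\cdot\mathbf m+\theta_b\Big[f(\mathbf m)-\sum_c|\mathbf r_c\cdot\mathbf m|\Big]\Big\}.$$

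This is nonnegative by Eq. (10). The sum $q=\sum_bq_{b|y}$ is independent of $y$, because $\sum_b\mathbf r_b$ is the Bloch vector of $\rho_A$. For a unit vector $\mathbf x$ we have $\int|\mathbf r\cdot\mathbf m|\,d\mathbf m=2\pi|\mathbf r|$ and $\int\operatorname{sgn}(\mathbf x\cdot\mathbf m)\,\mathbf r\cdot\mathbf m\,d\mathbf m=2\pi\,\mathbf r\cdot\mathbf x$, so

$$\int q_{b|y}\,d\mathbf m=w_b,\qquad\int\operatorname{sgn}(\mathbf x\cdot\mathbf m)\,q_{b|y}\,d\mathbf m=\mathbf r_b\cdot\mathbf x.$$

Draw the hidden variable $\mathbf m$ from $q$. Let Alice answer $\operatorname{sgn}(\mathbf x\cdot\mathbf m)$, and let Bob answer $b$ with probability $q_{b|y}/q$. This local model reproduces Eq. (3). ∎

*Proof of (c).* It suffices to take $k=3$. The idea is that the evidence against Bob consists of three noncommuting projectors, which no single basis can check together. We proceed in four steps.

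*1. The source.* Fix $0<\zeta<1/4$. Choose a unit vector $\psi$ and three linearly independent, pairwise nonorthogonal unit vectors $n_b$ with $|\langle\psi|n_b\rangle|^2\ge1-\zeta$. For example, take $\psi\propto e_1+e_2+e_3$ and $n_b\propto\psi+se_b$, with orthonormal $e_b$ and small $s>0$. Put

$$N_b=|n_b\rangle\langle n_b|,\qquad T_b=\frac{1-N_b}{3(d-1)},\qquad\omega=\sum_bT_b.$$

The state $\omega$ is positive definite. Choose $\gamma>0$ below its smallest eigenvalue.

We define two ensembles of Alice's states, both with mean $\omega$. In $\mu_0$, we pick $b$ uniformly and then a uniformly random pure state in the hyperplane $n_b^\perp$. In $\mu_1$, we pick $|\psi\rangle\langle\psi|$ with probability $\gamma$, and $(\omega-\gamma|\psi\rangle\langle\psi|)/(1-\gamma)$ otherwise. The source uses $\mu=(1-\epsilon)\mu_0+\epsilon\mu_1$ and gives Bob a classical label for the state that it sent. For $y=1$ Bob will imitate

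$$\sigma_{b|1}=(1-\zeta\gamma\epsilon)\,T_b+\zeta\gamma\epsilon\,\omega/3.\tag{11}$$

*2. A criterion for passing.* For a triple $F=(F_1,F_2,F_3)$ of Hermitian operators, let $h_\mu(F)=\int\max_b\mathrm{Tr}(F_b\chi)\,d\mu(\chi)$. Fix a basis and a finite ensemble. The triples of diagonals that Bob can produce from his label form a compact convex set, whose support function is $h_\mu$. By the separating hyperplane theorem, he can imitate Eq. (11) in every basis provided that

$$\sum_b\mathrm{Tr}(F_b\sigma_{b|1})\le h_\mu(F)\tag{12}$$

for all mutually commuting triples.

Both sides scale in the same way, and shift equally when a common operator is added to the $F_b$. It is therefore enough to consider the compact set $\mathcal F$ of commuting triples with $\sum_bF_b=0$ and $\max_b\|F_b\|=1$. Write $\nu(F)=\sum_b\mathrm{Tr}(F_bT_b)$. On $\mathcal F$, the right side of Eq. (12) minus the left side is

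$$(1-\epsilon)\,[h_{\mu_0}-\nu]+\epsilon\,[h_{\mu_1}-(1-\zeta\gamma)\nu].\tag{13}$$

The first bracket is nonnegative, since Bob can obtain $\nu$ from $\mu_0$ by announcing which hyperplane was used.

*3. The second bracket is positive wherever the first vanishes.* If $h_{\mu_0}(F)=\nu(F)$, then by continuity $H_{bc}=F_b-F_c$ is positive semidefinite on $n_b^\perp$ and negative semidefinite on $n_c^\perp$. Its quadratic form vanishes on $n_b^\perp\cap n_c^\perp$. For a vector $\phi$ in this intersection, the Cauchy-Schwarz inequality shows that $H_{bc}\phi$ is orthogonal to both hyperplanes, and so is zero. Thus $H_{bc}$ is supported on the span of $n_b$ and $n_c$:

$$H_{bc}=\alpha_{bc}N_c-\alpha'_{bc}N_b+z_{bc}|n_b\rangle\langle n_c|+z_{bc}^*|n_c\rangle\langle n_b|,\qquad\alpha_{bc},\alpha'_{bc}\ge0.$$

The nine operators $|n_b\rangle\langle n_c|$ are linearly independent, and $H_{12}+H_{23}+H_{31}=0$. This forces $z_{bc}=0$ and $F_b=J-l_bN_b$, for some common operator $J$ and numbers $l_b\ge0$.

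Because the $F_b$ commute,

$$0=[H_{12},H_{13}]=l_1l_2[N_1,N_2]+l_2l_3[N_2,N_3]+l_3l_1[N_3,N_1].$$

These three commutators are linearly independent, since the $n_b$ are independent and nonorthogonal. So at most one $l_b$ is nonzero. The normalization of $\mathcal F$ then gives exactly one $l_b>0$, with $J=l_bN_b/3$. It follows that $h_{\mu_1}=\nu=\mathrm{Tr}(J\omega)>0$, and the second bracket equals $\zeta\gamma\nu>0$.

Now consider the compact subset of $\mathcal F$ on which the second bracket is nonpositive. There the first bracket is bounded below by a positive constant. Hence, for small $\epsilon>0$, expression (13) has a positive minimum on $\mathcal F$.

Finally, divide the support of $\mu_0$ into finitely many cells of trace-norm diameter smaller than this minimum, and replace each cell by its mean. This lowers $h_\mu$ by at most that diameter, so Eq. (12) still holds. We now have a finite-dimensional separable state with which Bob imitates Eq. (11) in every basis.

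*4. The violation.* For $y=0$ Bob is honest. He reports an outcome $g$ exactly when his label is the state $\psi$ from $\mu_1$, so $p(g)=\epsilon\gamma$. For $x=1,2,3$, let Alice use a basis in which outcome $a=1$ is $n_x$. Every local model satisfies

$$p(g)\le\sum_{x=1}^3\big[\,p(a\ne1,\,g\,|x,0)+p(a=1,\,b=x\,|x,1)\,\big].\tag{14}$$

To see this, take a deterministic assignment in which $g$ occurs, and let $x$ equal Bob's answer to $y=1$. One of the two terms for that $x$ equals 1.

In our data the first terms sum to at most $3\zeta\epsilon\gamma$. Since $N_xT_x=0$, the second terms sum to at most $\zeta\epsilon\gamma$. The right side of Eq. (14) is therefore at most $4\zeta\,p(g)<p(g)$. ∎

Equation (14) is a Bell form of the overlap inequalities of Ref. [22]. Our use of three overlapping hyperplanes was suggested by the example of Reeb, Reitzner and Wolf [23], in which all yes-no coarse-grainings of two measurements are compatible although the measurements are not. A related gap occurs in probability theory, where convex ordering of all one-dimensional marginals does not imply convex ordering [24]. The construction above must also survive every $d$-outcome basis measurement and violate a Bell inequality.

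## IV. DISCUSSION AND CONCLUSIONS

Loop SPAM tomography correctly detected the attack of Ref. [3], but passing it does not certify a Bell violation. We have shown that one more setting and four unknown probe states give Alice such a certificate. Equation (7) holds against every strategy that Bob can base on her settings, and requires no calibration of her detector.

We have also found the limits of this approach. A single inequality with two outcomes for Bob needs only a few extra settings, whereas protecting all such inequalities needs exponentially many bases. With three outcomes and $d\ge3$, even checking every basis can fail. A generalized measurement removes both obstacles. If one of Alice's settings $x_0$ is an informationally complete POVM, Eq. (4) gives $\sigma_{b|y}=\Phi(B_{b|x_0y})$. Any data that pass can then be produced honestly, for all $d$ and $k$.

Our guarantees concern the source, and are not a security proof for a key. They do not cover an adversary who can alter Alice's particle after learning her setting. In Result 5(c) the two sides of Eq. (14) can differ by an arbitrarily large factor, but our compactness argument gives no numerical lower bound on the violation. We have not determined how large the violation can be, or the smallest dimension of Bob's particle that permits it; by Result 5(a) that dimension is at least three.

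————————

[1] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[2] I. Gerhardt *et al.*, Phys. Rev. Lett. **107**, 170404 (2011).

[3] M. E. Feldman, G. K. Juul, S. J. van Enk, and M. Beck, arXiv:1802.02526.

[4] M. E. Feldman, G. K. Juul, S. J. van Enk, and M. Beck, arXiv:1806.06697.

[5] C. Jackson and S. J. van Enk, Phys. Rev. A **92**, 042312 (2015).

[6] A. F. McCormick, S. J. van Enk, and M. Beck, Phys. Rev. A **95**, 042329 (2017).

[7] J. Silman, S. Pironio, and S. Massar, Phys. Rev. Lett. **110**, 100504 (2013).

[8] V. Zapatero and M. Curty, arXiv:2604.20573.

[9] K. Sengupta and L. Wooltorton, arXiv:2605.21293.

[10] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[11] E. G. Cavalcanti, C. J. Foster, M. Fuwa, and H. M. Wiseman, J. Opt. Soc. Am. B **32**, A74 (2015); P. Girdhar and E. G. Cavalcanti, Phys. Rev. A **94**, 032317 (2016).

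[12] I. D. Moore and S. J. van Enk, arXiv:2006.06559.

[13] T. Moroder, O. Gittsovich, M. Huber, R. Uola, and O. Gühne, Phys. Rev. Lett. **116**, 090403 (2016).

[14] Y. Zhang *et al.*, arXiv:2507.01122.

[15] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[16] C. C. W. Lim, C. Portmann, M. Tomamichel, R. Renner, and N. Gisin, Phys. Rev. X **3**, 031006 (2013).

[17] D. Blackwell, Ann. Math. Stat. **24**, 265 (1953); E. Shmaya, arXiv:quant-ph/0410233; A. Jenčová, arXiv:1110.4792.

[18] S. J. Szarek, Banach Center Publ. **43**, 395 (1998).

[19] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019), Chap. 5.

[20] B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Phys. Rev. A **61**, 062302 (2000).

[21] S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).

[22] J. Barrett, E. G. Cavalcanti, R. Lal, and O. J. E. Maroney, Phys. Rev. Lett. **112**, 250403 (2014).

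[23] D. Reeb, D. Reitzner, and M. M. Wolf, J. Phys. A **46**, 462002 (2013).

[24] J. Elton and T. P. Hill, Ann. Probab. **20**, 421 (1992); G. Koshevoy and K. Mosler, Bernoulli **4**, 377 (1998); I. Pinelis, Am. Math. Monthly (2026).
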